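\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\bz}{{\bar z}}
\newcommand{\V}{{\cal V}}

\begin{document}

\title{Stationary solitons of the Veselov--Novikov equation at zero energy:
rationality, mass and rate of decay}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At nonzero energy the Veselov--Novikov equation has no solitons localized more
strongly than a fixed power of the distance. It is shown that at zero energy
no such threshold exists, and the possible decay of stationary solitons is
determined completely. Every short-range stationary soliton is rational, has
mass $-\frac{\pi}{3}(n+1)(n+2)$ for a positive integer $n$ not divisible by 3,
and decays no faster than $|z|^{-2n-2}$. This rate is attained for every such
$n$, and the solitons attaining it are identified. The exponents of decay which
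occur are precisely the integers $N\ge 3$ with $N\not\equiv 2 \pmod 3$.
\end{abstract}

\section{Introduction}

The Veselov--Novikov (VN) equation \cite{VN} at zero energy,
\begin{equation}
u_t=\Phi_z+\bar\Phi_{\bz},\qquad \Phi=u_{zz}-3uv,\qquad v_{\bz}=u_z
\label{VN}
\end{equation}
(here $z=x+iy$ and $u$ is real), is a two-dimensional analog of the KdV
equation. Its linear problem is
$$
\psi_{z\bz}=u\psi,\qquad \psi_t=A\psi+\bar A\psi,\qquad
A=\partial_z^3-3v\partial_z,\qquad
\bar A=\partial_{\bz}^3-3\bar v\partial_{\bz}.
$$

Solitons of KdV decay exponentially, and a series of papers has asked how
strongly a VN soliton $u(z-ct)$ can be localized. At nonzero energy there is a
threshold. Exponential localization was excluded by R.G.~Novikov \cite{N} and
by Kazeykina and Novikov \cite{KN}, and localization stronger than $|z|^{-3}$
by Kazeykina \cite{K2}.

At zero energy the scattering transform can be singular at the origin of the
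spectral plane, and the situation is less clear. Kazeykina \cite{K1} proved
that there are no solitons of conductivity type. The absence of solitons with
a fixed power localization is asserted in \cite{K3}. On the other hand, the
Moutard transformation gives rational solutions \cite{TT}, \cite{Chang}, and
the simplest of them are stationary, with decay $|z|^{-4}$ and $|z|^{-6}$.
We know of no earlier stationary examples with faster decay.

In this paper we settle the question for $c=0$. In particular, we show that a
non-existence theorem at zero energy, whatever the power, has to exclude this
velocity. Moving solitons are not considered.

By a {\it stationary soliton} we mean a solution of (\ref{VN}) independent of
$t$, with $u\in C^3(\mathbb R^2)$, $u\not\equiv0$, with $v$ continuous and
tending to zero at infinity, and such that for some $\delta>0$
\begin{equation}
|\nabla^j u|\le C(1+|z|)^{-2-j-\delta},\qquad j=0,1,2.
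\label{loc}
\end{equation}
No assumption is made on the size of $u$ or on its exceptional points.

\begin{theorem}
Every stationary soliton has the form
\begin{equation}
u=-(\ln\tau)_{z\bz},\qquad v=-(\ln\tau)_{zz},
\label{tau}
\end{equation}
where $\tau$ is a positive polynomial whose part of highest degree is
$|z|^{2M}$. There is a positive integer $n$, not divisible by $3$, such that
\begin{equation}
M=\frac{(n+1)(n+2)}{3},\qquad \int\!\!\int u\,dx\,dy=-\pi M.
\label{mass}
\end{equation}
At infinity $u=u_0+O(|z|^{-N-1})$, where $u_0\not\equiv0$ is homogeneous of
integer degree $-N$ and
$$
3\le N\le 2n+2,\qquad N\not\equiv 2\pmod 3 .
$$
\end{theorem}

We call $n$ the {\it index} and $N$ the {\it order} of the soliton. Condition
(\ref{loc}) holds whenever $u$ and its first two derivatives are
$O(|z|^{-4-\delta})$. So there are no stationary solitons in the Schwartz
class, and none which are exponentially localized together with these
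derivatives.

Call a nonconstant rational function $f(z)$ {\it balanced} if at each of its
finite critical points
\begin{equation}
f''\ne0,\qquad f'''=0
\label{bal}
\end{equation}
(at a multiple pole the condition is applied to $1/f$). This property is
preserved by M\"obius transformations of $f$.

\begin{theorem}
The stationary solitons of index $n$ and order $2n+2$ are exactly
\begin{equation}
u=-\frac{2|f'|^2}{(1+|f|^2)^2},\qquad v=\frac{u_{zz}}{3u},
\label{Liouville}
\end{equation}
where $f$ is balanced and has local degree $n$ at $z=\infty$. Such functions
exist for every positive integer $n$ not divisible by $3$.
\end{theorem}

\begin{theorem}
Every integer $N\ge3$ with $N\not\equiv2\pmod 3$ is the order of a stationary
soliton.
\end{theorem}

The proofs use the fact that the stationary equation is the compatibility
condition of a linear system with a finite-dimensional space of solutions.
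In sect.2 we construct the Jost solutions of this system by integration along
rays, and show that they are rational in the spectral parameter up to an
exponential factor. Theorem 1 is deduced in sect.3. The passage from linear
conditions on a wave function to a determinant is familiar from the theory of
rational KP solutions \cite{Krichever}. Inverse scattering for a stationary
equation was used to classify KP-I lumps in \cite{LWY}.

Theorem 2 is proved in sect.4. That (\ref{Liouville}) solves the stationary
equation away from the critical points of $f$ is known, see \cite{F}, and our
recursion for balanced functions is a form of Loutsenko's recursion for
equilibria of Coulomb charges with ratio two \cite{L}. In sect.5 we obtain
Theorem 3 by the Moutard transformation.

\section{The stationary linear problem and its Jost solutions}

Let $u,v$ be a stationary soliton. By Liouville's theorem $v$ is the Cauchy
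transform of $u_z$, so $v\in C^2$. Since the integral of $u_z$ vanishes,
$$
v(z)=\frac1\pi\int\frac{u_\zeta\,d^2\zeta}{z-\zeta}
=\frac1{\pi z}\int\frac{\zeta u_\zeta\,d^2\zeta}{z-\zeta}.
$$
Hence (\ref{loc}) gives $v=O(|z|^{-2})$ and $\Phi=O(|z|^{-4})$.

The relations $v_{\bz}=u_z$ and $\psi_{z\bz}=u\psi$ alone imply
\begin{equation}
(A\psi)_{\bz}=u\psi_{zz}-u_z\psi_z+\Phi\psi,\qquad
(A\psi)_{z\bz}=uA\psi+\Phi_z\psi .
\label{id}
\end{equation}
Consider the linear system
\begin{equation}
\psi_{z\bz}=u\psi,\qquad A\psi+\bar A\psi=\lambda\psi,\qquad
\lambda\in\mathbb C,
\label{lin}
\end{equation}
and the vector
$$
X(\psi)=(\psi,\ \psi_z,\ \psi_{zz},\ \psi_{\bz},\ \psi_{\bz\bz},\ A\psi).
$$
Both $X_z$ and $X_{\bz}$ are linear in $X$. To express them one uses
(\ref{lin}), the first formula (\ref{id}), the relations
$\psi_{zz\bz}=(u\psi)_z$ and $\psi_{zzz}=A\psi+3v\psi_z$, and the counterparts
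of these formulae with $z$ and $\bz$ interchanged. The coefficient matrices are
of class $C^1$, are linear in $\lambda$ and have zero diagonal.

For the first five components the compatibility conditions reduce to
$v_{\bz}=u_z$ and its conjugate. For the last one they reduce, by (\ref{id}),
to $\Phi_z+\bar\Phi_{\bz}=0$. Thus the space $\V_\lambda$ of solutions of
(\ref{lin}) is six-dimensional. A solution is determined by the value of $X$ at
the origin, and for a fixed value it is entire in $\lambda$. The Wronskian
$\det(X(\psi_1),\dots,X(\psi_6))$ of six solutions does not depend on $z$.

\bigskip

{\bf Integration along rays.} Put $\lambda=k^3\ne0$, $\eta=e^{2\pi i/3}$, and
replace $X$ by
$$
Z=e^{-kz}\left(\frac{A\psi}{k^3},\ \frac{\psi_z}{k},\ \frac{\psi_{zz}}{k^2},\
\frac{\bar A\psi}{k^3},\ \frac{\psi_{\bz}}{k},\
\frac{\psi_{\bz\bz}}{k^2}\right),
$$
so that $e^{-kz}\psi=Z_1+Z_4$. Along a line $z=z_0+s\gamma$, $|\gamma|=1$, the
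system becomes
$$
\frac{dZ}{ds}=(\Lambda+Q)Z,\qquad
\Lambda=\begin{pmatrix}k\gamma\Pi&0\\0&k\bar\gamma\Pi\end{pmatrix}-k\gamma I,
$$
where $\Pi$ is the cyclic permutation matrix of order 3. The entries of $Q$
are linear combinations of $u/k$, $v/k$, $\bar v/k$, $u_z/k^2$, $u_{\bz}/k^2$,
$\Phi/k^3$, $\bar\Phi/k^3$. Therefore
\begin{equation}
\|Q\|\le q(z,k):=C\sum_{j=1}^3|k|^{-j}(1+|z|)^{-1-j}.
\label{Q}
\end{equation}
The matrix $\Lambda$ is normal and annihilates $Z^0=(1,1,1,0,0,0)$. Its
eigenvalues are $k(\eta^j\gamma-\gamma)$ and $k(\eta^j\bar\gamma-\gamma)$,
$j=0,1,2$.

Call $\gamma$ {\it admissible} for $k$ if these eigenvalues have nonnegative
real parts. Then $\|e^{-s\Lambda}\|\le1$ for $s\ge0$, and the solutions tending
to $Z^0$ as $s\to+\infty$ are exactly the bounded solutions of
\begin{equation}
Z(s)=Z^0-\int_s^\infty e^{(s-s')\Lambda}Q(s')Z(s')\,ds'.
\label{Volterra}
\end{equation}
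By iteration, this Volterra equation has one and only one bounded solution.

The direction $\gamma_k=-\bar k/|k|$ is always admissible. Let
$\psi(z,k)\in\V_{k^3}$ be the solution for which $Z\to Z^0$ along the ray
$z=s\gamma_k$. As $s\to\infty$, the transport along the segment from
$s\gamma_k$ to $z_0+s\gamma_k$ tends to the transport with $Q=0$, which fixes
$Z^0$. So $Z\to Z^0$ along all parallel rays as well, and (\ref{Volterra})
gives at every point
\begin{equation}
|Z(z,k)-Z^0|\le\sqrt3\left(\exp\int_0^\infty q(z+s\gamma_k,k)\,ds-1\right).
\label{est}
\end{equation}
Consequently $Z\to Z^0$ in each of two limits: as $k\to\infty$ with $z$ fixed,
and as $z\to\infty$ along a ray from the origin with direction other than
$-\gamma_k$.

\bigskip

{\bf Analyticity in $k$.} The iteration series for (\ref{Volterra}) shows that
$Z(0,k)$ is continuous for $k\ne0$. Let $k_0^3$ be nonreal and put
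$\gamma=\gamma_{k_0}$. At $k=k_0$ the eigenvalues of $\Lambda$ are
$$
|k_0|(1-\eta^j),\qquad |k_0|\left(1-\eta^jk_0^2/|k_0|^2\right).
$$
Five of them have positive real part, and the sixth is zero for all $k$. Hence
this fixed $\gamma$ is admissible for all $k$ near $k_0$. For such $k$ we know
that $Z\to Z^0$ along the ray $s\gamma$. So $Z$ solves (\ref{Volterra}) on this
ray, and the kernel is now holomorphic in $k$.

Thus $Z(0,k)$ is holomorphic off the three lines $k^3\in\mathbb R$. By
continuity and Morera's theorem it is holomorphic for all $k\ne0$, and so is
$\psi(z,k)$ for each $z$.

\bigskip

{\bf The point $k=0$.} Let $|k|\le1$ and $\rho=1+|z|$. By (\ref{Q}) and
(\ref{est}) the vector
$$
\tilde X=(\psi,\ \rho\psi_z,\ \rho^2\psi_{zz},\ \rho\psi_{\bz},\
\rho^2\psi_{\bz\bz},\ \rho^3A\psi)
$$
is bounded at the point $z=\gamma_k/|k|$, uniformly in $k$. On the segment
joining this point to the origin the quantities $\rho^3\lambda$, $\rho^2u$,
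$\rho^2v$, $\rho^3u_z$, $\rho^4\Phi$ are uniformly bounded. Therefore
$|d\tilde X/ds|\le C\rho^{-1}|\tilde X|$ there, and by Gronwall's inequality
$X$ at the origin is bounded by a power of $1/|k|$.

It follows that $e^{-kz}\psi$ has at most a pole at $k=0$, of order bounded
independently of $z$. Since it tends to 1 as $k\to\infty$, we arrive at
\begin{equation}
\psi(z,k)=e^{kz}\left(1+\frac{\xi_1}{k}+\dots+\frac{\xi_J}{k^J}\right).
\label{BA}
\end{equation}
The functions $\xi_j$ are as smooth as $\psi$. They tend to zero along every
ray from the origin, as one sees by applying (\ref{est}) to $J$ suitable
values of $k$. Substitution of (\ref{BA}) in (\ref{lin}) gives
\begin{equation}
u=(\xi_1)_{\bz},\qquad v=(\xi_1)_z .
\label{xi}
\end{equation}
As $u\not\equiv0$, we may assume that $J\ge1$ and $\xi_J\not\equiv0$.

\section{Rationality, mass and order}

Along with $\psi$, the space $\V_{k^3}$ contains
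$\psi^*(z,k)=\overline{\psi(z,\bar k)}$. We have
$$
k^J\psi=Ke^{kz},\qquad k^J\psi^*=\bar Ke^{k\bz},\qquad
K=\partial_z^J+\xi_1\partial_z^{J-1}+\dots+\xi_J,
$$
where $\bar K$ is the conjugate operator. Along a generic ray
$$
e^{-kz}X(\psi)\to(1,k,k^2,0,0,k^3),\qquad
e^{-k\bz}X(\psi^*)\to(1,0,0,k,k^2,0).
$$
The Wronskian of the six solutions $\psi(z,\eta^jk)$, $\psi^*(z,\eta^jk)$ is
constant in $z$, and the product of their exponential factors is 1. So it is a
nonzero constant multiple of $k^9$. Write
$$
k^J\psi=\phi_0+k\phi_1+k^2\phi_2,\qquad k^J\psi^*=\phi_3+k\phi_4+k^2\phi_5,
$$
where $\phi_r(z,\lambda)\in\V_\lambda$ are entire in $\lambda=k^3$. Let
$G(\lambda)$ be the matrix with columns $X(\phi_r)$ taken at $z=0$. Removing two
Vandermonde factors, each proportional to $k^3$, we obtain
$$
\det G(\lambda)={\rm const}\cdot\lambda^{2J+1},\qquad {\rm const}\ne0 .
$$

By the Smith normal form of $G$ at $\lambda=0$, the principal parts
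$c(\lambda)\in\lambda^{-1}\mathbb C[\lambda^{-1}]^6$ for which $Gc$ is regular
at zero form a space of dimension $2J+1$. For such $c$ the solution
$\sum c_r\phi_r$ is regular at $\lambda=0$ for all $z$, so its residue vanishes.
The Taylor coefficients of $\phi_0,\dots,\phi_5$ are the functions $Kz^m/m!$
and $\bar K\bz^m/m!$, $m\ge0$, each occurring once. We thus obtain a
$(2J+1)$-dimensional space $\cal R$ of pairs of polynomials $(f(z),g(\bz))$
satisfying
\begin{equation}
Kf+\bar Kg=0.
\label{rel}
\end{equation}
For a basis $(f_i,g_i)$ of $\cal R$ put
$$
\tau=\det\left(f_i,f_i',\dots,f_i^{(J-1)},\ g_i,g_i',\dots,g_i^{(J)}\right).
$$

Let us check that $\tau\not\equiv0$. Two filtrations of a finite-dimensional
space have a common adapted basis. So we may assume that the nonzero $f_i$ have
distinct degrees, and likewise the nonzero $g_i$. At most $J$ of the $g_i$
vanish, since $J+1$ solutions of $Kf=0$ have zero Wronskian. Similarly, at most
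$J$ of the $f_i$ vanish. In the Laplace expansion
$$
\tau=\sum_{|I|=J}\pm\,{\rm Wr}(f_i,\ i\in I)\ {\rm Wr}(g_i,\ i\notin I)
$$
a term is nonzero exactly when $I$ contains all $i$ with $g_i=0$ and no $i$
with $f_i=0$. Such sets exist, and exactly one of them maximizes
$\sum_{i\in I}\deg f_i$. Its term has the highest degree in $z$ and cannot
cancel.

By (\ref{rel}) and Cramer's rule all $\tau\xi_j$ are polynomials.
Differentiating the determinant and using (\ref{rel}) once more, we get
\begin{equation}
\tau_z=-\xi_1\tau,
\label{tauz}
\end{equation}
which together with (\ref{xi}) proves (\ref{tau}).

\bigskip

{\bf Normalization of $\tau$.} Divide $\tau$ by its factors depending on $\bz$
alone; this preserves (\ref{tauz}). Since $\xi_1$ is continuous, (\ref{tauz})
shows that the lowest Taylor term of $\tau$ at any point $z_0$ is a multiple of
some power $(\bz-\bz_0)^r$. Hence $\tau$ has no factors depending on $z$ alone
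either.

As $u$ is real, $(\ln(\tau/\bar\tau))_{z\bz}=0$. So $\tau/\bar\tau$ is a product
of rational functions of one variable each, and is therefore constant. We may
then take $\tau$ real. This forces $r=0$ at every point, and we may assume
$\tau>0$.

Let $\prod(\alpha_iz+\beta_i\bz)^{m_i}$, with nonproportional factors, be the
part of $\tau$ of highest degree. Along a generic ray
$$
u=\sum\frac{m_i\alpha_i\beta_i}{(\alpha_iz+\beta_i\bz)^2}+O(|z|^{-3}),
$$
so (\ref{loc}) gives $\alpha_i\beta_i=0$. Being real, the highest part is a
multiple of $|z|^{2M}$ with $M$ an integer. Consequently
\begin{equation}
u=O(|z|^{-3}),\qquad v=\frac{M}{z^2}+O(|z|^{-3}),
\label{as}
\end{equation}
and Green's formula gives $\int\!\!\int u\,dx\,dy=-\pi M$.

Suppose that the highest part of the denominator of a rational function is a
monomial in $z,\bz$. For large $|z|$ the function then expands into a series of
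homogeneous Laurent polynomials in $z,\bz$ of decreasing degrees, which can be
differentiated termwise. We call the first nonzero one the {\it leading term}.
This applies to $u$, $v$ and all $\xi_j$.

It also applies to every element of $\V_0$. Indeed, the solution with initial
vector $X^0$ is the value at $\lambda=0$ of $\sum c_r\phi_r$ with
$c=G^{-1}X^0$. So it has the form $Kf+\bar Kg$ with polynomials $f,g$.

\bigskip

{\bf The mass.} Let $h$ be the leading term of a nonzero element of $\V_0$, and
let $s$ be its degree. By (\ref{lin}) and (\ref{as}), $h$ is harmonic, so that
$h=\alpha z^s+\beta\bz^s$, and
\begin{equation}
s\,\bigl[(s-1)(s-2)-3M\bigr]\,(\alpha z^{s-3}+\beta\bz^{s-3})=0.
\label{ind}
\end{equation}
The function $\xi_J=\phi_0(z,0)$ belongs to $\V_0$ and tends to zero along
rays. For it $s=-n$ with $n\ge1$, and (\ref{ind}) gives $3M=(n+1)(n+2)$. Since
$M$ is an integer, $n$ is not divisible by 3. This proves (\ref{mass}).

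{\bf Remark.} The homogeneous solutions allowed by (\ref{ind}) span the
six-dimensional space with basis
$$
z^{-n},\quad \bz^{-n},\quad 1,\quad z^3-\bz^3,\quad z^{n+3},\quad \bz^{n+3}.
$$
As $\dim\V_0=6$, each of them is the leading term of an element of $\V_0$.
This will be used in sect.5.

\bigskip

{\bf The order.} Let $u_0=\sum_{a+b=N}c_{a,b}z^{-a}\bz^{-b}$ be the leading term
of $u$. By (\ref{as}) we have $N\ge3$ and
$$
\left((u_0)_{zz}-3Mz^{-2}u_0\right)_z+
\left((u_0)_{\bz\bz}-3M\bz^{-2}u_0\right)_{\bz}=0.
$$
In terms of the coefficients this reads
\begin{equation}
P(a)\,c_{a,b}+P(b-3)\,c_{a+3,b-3}=0,\qquad P(a)=(a+2)(a-n-1)(a+n+2).
\label{rec}
\end{equation}
Let $a$ be the largest index with $c_{a,b}\ne0$. Then $P(a)=0$, and
$a\ge N/2>0$ because $u_0$ is real. Hence $a=n+1$ and $N\le2n+2$. In the case of
equality, reality leaves only one monomial:
\begin{equation}
u_0={\rm const}\cdot|z|^{-2n-2}.
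\label{ext}
\end{equation}

Now let $a'$ be the smallest index congruent to $n+1$ modulo 3 with
$c_{a',b'}\ne0$. By (\ref{rec}), $P(b')=0$. Since $b'\ge N-n-1>-n-2$, either
$b'=n+1$ or $b'=-2$. So $N\equiv2n+2$ or $N\equiv n-1\pmod3$. As $n\not\equiv0$,
neither is congruent to 2. Theorem 1 is proved.

\section{Solitons with the fastest decay}

Put
$$
\sigma=uu_{z\bz}-u_zu_{\bz}-u^3=u^2\bigl((\ln|u|)_{z\bz}-u\bigr).
$$
Wherever $u\ne0$, differentiation gives
\begin{equation}
\sigma_z=u^2\left(\left(\frac{u_{zz}}{u}\right)_{\bz}-3u_z\right).
\label{sigma}
\end{equation}
This identity underlies the nonlocal form of the VN equation; see the end of
\cite{F} and the reference given there.

Let $f$ be a nonconstant rational function, and let $u,v$ be given by
(\ref{Liouville}). Then $u$ is smooth and satisfies Liouville's equation
$\sigma=0$. Away from the critical points of $f$ we have $\Phi=0$ by
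definition, and $v_{\bz}=u_z$ by (\ref{sigma}). Explicitly,
\begin{equation}
3v=\frac{f'''}{f'}-\frac{6f''\bar f}{1+|f|^2}
+\frac{6(f')^2\bar f^{\,2}}{(1+|f|^2)^2}.
\label{v}
\end{equation}
Rotations of the sphere of values of $f$ do not change $u$, so near any given
point we may assume $f$ finite. Formula (\ref{v}) shows that $v$ is bounded near
a critical point exactly when (\ref{bal}) holds, and then $v$ is smooth there.

If $f$ has local degree $n$ at infinity, we may assume
$f\sim{\rm const}\cdot z^{-n}$. Then
$$
u\sim-{\rm const}\cdot|z|^{-2n-2},\qquad 3v\sim(n+1)(n+2)z^{-2},
$$
and (\ref{loc}) holds. Thus a balanced $f$ gives a stationary soliton of index
$n$ and order $2n+2$.

{\bf Remark.} With $r=(1+|f|^2)/|f'|$, formulae (\ref{Liouville}) become
$$
u=-2(\ln r)_{z\bz},\qquad v=-\tfrac23S(f)-2(\ln r)_{zz},
$$
where $S$ is the Schwarzian derivative. This is the B\"acklund transformation
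of \cite{F} applied to a quadric. The function $f$ is balanced exactly when
$S(f)=-\frac32\sum(z-z_i)^{-2}$ with distinct $z_i$, and then the poles of the
two terms in $v$ cancel.

\bigskip

{\bf The converse.} Let a stationary soliton have order $2n+2$. By (\ref{ext}),
the function $w=\Phi/u=u_{zz}/u-3v$ has an expansion at infinity of the kind
described in sect.3. Its term of degree $-2$ vanishes by (\ref{mass}). The
stationary equation says that $(uw)_z$ is imaginary, and (\ref{sigma}) shows
that $(u^2w_{\bz})_{\bz}=\sigma_{z\bz}$ is real.

Suppose that $w\not\equiv0$. Let $\sum w_{a,b}z^{-a}\bz^{-b}$ be its leading
term, so that $a+b\ge3$. The two reality conditions give
$$
\sum(a+n+1)\,w_{a,b}\,z^{-a-1}\bz^{-b}\in i\mathbb R,\qquad
\sum b(b+2n+3)\,w_{a,b}\,z^{-a}\bz^{-b-2}\in\mathbb R .
$$
In each sum the set of monomials is therefore symmetric under
$z\leftrightarrow\bz$. Let $a_*$ and $b_*$ be the largest values of $a$ and of
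$b$ with $w_{a,b}\ne0$. From the first and the second sum respectively,
$$
a_*\ge0\ \Rightarrow\ b_*\ge a_*+1,\qquad\quad
b_*\ge1\ \Rightarrow\ a_*\ge b_*+2 .
$$
Since $a_*+b_*\ge3$, one of the hypotheses holds, and each implies the other.
The two conclusions contradict each other, so $w\equiv0$.

Hence $v=u_{zz}/3u$ and $\sigma_z=0$. Being real and decaying, $\sigma$
vanishes. Together with (\ref{tau}) this gives $(\ln|u\tau|)_{z\bz}=0$. The
function $u\tau$ is rational, real and continuous, and $u$ has negative
integral. So $u\tau=-|h(z)|^2$ with $h$ a polynomial.

The metric $-2u\,|dz|^2$ on the Riemann sphere therefore has curvature 1 and
finitely many conical points. Their angles are integer multiples of $2\pi$, and
the angle at infinity is $2\pi n$. It is classical that such a metric is the
pull-back of the round metric by a rational function $f$ (see, e.g.,
\cite{E}). So $u,v$ have the form (\ref{Liouville}). The local degree of $f$ at
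infinity is $n$, and $f$ is balanced because $v$ is continuous.

\bigskip

{\bf Existence of balanced functions.} The functions $z$ and $z^2$ are balanced
and have local degrees 1 and 2 at infinity. It remains to pass from $n$ to
$n+3$ (compare \cite{L}).

Let $f$ be balanced, of local degree $n$ at infinity. After a M\"obius
transformation, $f(\infty)$ is finite and all poles of $f$ are simple. At a
critical point $z_0$ we have $f'=\alpha(z-z_0)+O((z-z_0)^3)$ with $\alpha\ne0$.
So $1/(f')^2$ has no residues, and
$$
g=\int\frac{dz}{(f')^2}
$$
is rational. Choose the constant of integration so that $g$ and $g'$ have no
common zeros, and consider the product $f'g$.

At a critical point of $f$ the function $g$ has a simple pole, so $f'g$ is
finite and nonzero. At a pole $z_0$ of $f$ we have $g=g(z_0)+O((z-z_0)^5)$ with
$g(z_0)\ne0$, so $f'g$ has a double pole without residue. Hence
$$
\tilde f=\int f'g\,dz
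$$
is rational, its finite poles are simple, and its finite critical points are the
zeros of $g$. At these points
$$
\tilde f''=f'g'\ne0,\qquad
\tilde f'''=2f''g'+f'g''=\frac{((f')^2g')'}{f'}=0 .
$$
Thus $\tilde f$ is balanced. At infinity $f'$, $g$ and $\tilde f'$ have orders
of growth $-n-1$, $2n+3$ and $n+2$, so the local degree of $\tilde f$ is $n+3$.
Theorem 2 is proved.

\bigskip

We list the first examples.

{\bf Indices 1 and 2} correspond to $f=z$ and $f=z^2$:
$$
u=-\frac{2}{(1+|z|^2)^2},\qquad u=-\frac{8|z|^2}{(1+|z|^4)^2}.
$$
These are special cases of the formulae of \cite{TT}.

{\bf Index 4} corresponds to $f=z^4+4/z$. The soliton
$$
u=-\frac{32\,|z^5-1|^2}{\left(|z|^2+|z^5+4|^2\right)^2}
$$
has mass $-10\pi$ and order 10.

{\bf Index 5} corresponds to $f=2z^5+5/z^2$. The soliton
$$
u=-\frac{200\,|z|^2|z^7-1|^2}{\left(|z|^4+|2z^7+5|^2\right)^2}
$$
has mass $-14\pi$ and order 12.

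\section{The Moutard transformation and the remaining orders}

The covariance of the VN equation under the Moutard transformation is well known
\cite{AN}, \cite{TT}. We verify the stationary version which we need.

Let $\theta,\psi$ be real solutions of (\ref{lin}) with $\lambda=0$. Lelieuvre's
formula
$$
\omega_z=i(\theta\psi_z-\psi\theta_z)
$$
defines a real function $\omega$ up to a constant, because
$\omega_{z\bz}=i(\theta_{\bz}\psi_z-\theta_z\psi_{\bz})$ is real. Where
$\theta\ne0$, put
$$
\hat u=u-2(\ln|\theta|)_{z\bz},\qquad \hat v=v-2(\ln|\theta|)_{zz},\qquad
\hat A=\partial_z^3-3\hat v\partial_z .
$$
By Moutard's theorem $\phi=\omega/\theta$ satisfies $\phi_{z\bz}=\hat u\phi$.
Expanding $\hat A\phi$, we find
\begin{equation}
\theta\hat A\phi+\phi A\theta
=\omega_{zzz}-3\frac{\theta_z}{\theta}\,\omega_{zz}
+3\left(\frac{\theta_{zz}}{\theta}-v\right)\omega_z=B,
\label{B}
\end{equation}
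where
$$
B=i(\theta A\psi-\psi A\theta)+2i(\theta_{zz}\psi_z-\theta_z\psi_{zz}).
$$
Differentiation, with the use of (\ref{id}), gives
\begin{align*}
B_z&=i\left[\theta(A\psi)_z-\theta_zA\psi-\psi(A\theta)_z+\psi_zA\theta\right],\\
B_{\bz}&=-i\left[\theta(A\psi)_{\bz}-\theta_{\bz}A\psi
-\psi(A\theta)_{\bz}+\psi_{\bz}A\theta\right].
\end{align*}
Since $A+\bar A$ annihilates $\theta$ and $\psi$, the function $B+\bar B$ is
constant. If this constant is zero, then (\ref{B}) and its conjugate show that
$\phi$ solves (\ref{lin}) for $\hat u,\hat v$ with $\lambda=0$.

In particular $1/\theta$ is always such a solution (take $\psi=0$, $\omega=1$).
By the second formula (\ref{id}), the existence of a nonvanishing solution
implies that $\hat u,\hat v$ satisfy the stationary equation.

Now let $N\ge3$, $N\not\equiv2\pmod3$. Then $n=N+1\ge4$ is not divisible by 3.
Let $u,v$ be a soliton of index $n$ and order $2n+2$ from Theorem 2. By the
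Remark in sect.3 there are real $\theta,\psi\in\V_0$ with leading terms
${\rm Re}\,z^{-n}$ and ${\rm Im}\,z^3$. For them $B=O(|z|^{-n})$, so
$B+\bar B=0$.

The function $\omega$ is smooth on the whole plane, and
$\nabla\omega=O(|z|^{2-n})$. So it has a limit at infinity, which we take to be
zero. Then
$$
\nabla^j\omega=O(|z|^{3-n-j})\quad(j\ge0),\qquad
\omega_{z\bz}=-\frac{3n}{2}\,{\rm Re}\,\frac{\bz^2}{z^{n+1}}+O(|z|^{-n}).
$$
For small $\varepsilon\ne0$ the function $1+\varepsilon\omega$ is positive. We
apply the Moutard transformation with $\theta$, and then again with
$(1+\varepsilon\omega)/\theta$. The result is
$$
\tilde u=u-2\bigl(\ln(1+\varepsilon\omega)\bigr)_{z\bz},\qquad
\tilde v=v-2\bigl(\ln(1+\varepsilon\omega)\bigr)_{zz}.
$$
These functions are smooth. They solve the stationary equation on the dense set
$\theta\ne0$, and hence everywhere. The estimates for $\omega$ give (\ref{loc})
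and $\tilde v\to0$. Finally,
$$
\tilde u=3n\varepsilon\,{\rm Re}\,\frac{\bz^2}{z^{n+1}}+O(|z|^{-n}),
$$
so $\tilde u$ is a stationary soliton of order $n-1=N$. Theorem 3 is proved.

\end{document}
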